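\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qbit}{\mathbf{qbit}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Quantum Programming with Stateful Procedures: Uniformity, Definability and Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Programming with Stateful Procedures}
\institute{}
\maketitle

\begin{abstract}
In the W*-algebra model of the language QPL, a program that calls unknown procedures denotes a Scott-continuous function on quantum operations. Many such functions are not programs, and some have no causal order at all. We give a semantic criterion that separates them. Let the procedures share a private quantum state, and call a functional \emph{uniform} if it commutes with every change of representation of that state. We prove that the uniform functionals are exactly the suprema of increasing sequences of programs. This holds for all QPL types, including inductive ones, and with no bound on the number of calls. Linearity, continuity and causality are not assumed. Uniformity under isometries alone characterises quantum control: a process matrix with $n$ slots is a quantum circuit with quantum control of causal order if and only if it can carry a shared memory of dimension $2n+1$. Adding uniformity under discarding leaves exactly the circuits with classical control.
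\end{abstract}

\section{Introduction}

\emph{Quantum programs} are usually written against an interface. A search routine calls an oracle, and a protocol calls its participants, without knowing how they are implemented. The meaning of such a program is a function from quantum operations to quantum operations. Programming language theory asks which of these functions are \emph{definable}. The foundations of quantum mechanics ask which of them are physically possible, since quantum theory alone allows functions that use their arguments in no causal order \cite{ocb,switch}. This paper answers the first question, and gives a new principle for the second, by one method.

We work with Selinger's language QPL \cite{qpl}, extended with inductive datatypes by P\'echoux, Perdrix, Rennela and Zamdzhiev \cite{pprz}. Their W*-algebra model is sound and adequate. It interprets a term with free procedure names as a Scott-continuous function, and it places no further constraint on that function.

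Our constraint comes from data abstraction. Suppose the procedures share a state which the program cannot access. The program can still be run, and it cannot tell how the state is represented. So if a quantum operation translates one implementation of the procedures into another, it also translates the results. We call this property \emph{uniformity}. It is a family of commuting squares, and it does not mention time or the order of calls.

Our first main result is that uniformity is complete (Theorem~\ref{thm:complete}). Every uniform functional is computed by one fixed QPL loop, from a single morphism between closed types, and it is the supremum of an increasing sequence of programs. As a corollary, we characterise the directed suprema of definable functions in the original model of \cite{pprz}.

The second main result concerns \emph{causal order}. Quantum circuits with quantum control of causal order (QC-QCs) generalise the quantum switch, and they were introduced as a broad class of processes with a physical realisation \cite{wdab}. They are defined by a circuit construction. We show that they are also determined by a principle: they are exactly the processes that can carry a memory shared by all their arguments (Theorem~\ref{thm:qcqc}). Equivalently, they are the processes that extend uniformly under isometries. If we also require uniformity under discarding, the operation on which \cite{pprz} bases its affine types and its notion of causality, then quantum control collapses to classical control (Theorem~\ref{thm:qccc}).

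\section{Syntax of QPL}\label{sec:syntax}

We use the language of \cite{pprz} without change. Its types are
\[ A,B ::= X \mid I \mid \qbit \mid A+B \mid A\otimes B \mid \mu X.A , \]
and $\mathbf{List}(A)$ abbreviates $\mu X.\,I+A\otimes X$. Terms can create and measure qubits, apply any unitary to them, discard variables and copy classical data. They can also build and inspect values, run while loops, and call procedures.

Fix closed types $C,D$ and a context $\Pi=f_1:A_1\to B_1,\dots,f_n:A_n\to B_n$ of \emph{external} procedures. An \emph{open program} of signature $\Pi\vdash C\to D$ is a list of procedure definitions followed by a term with input $x:C$ and output $y:D$. Each definition may call itself, the earlier definitions and the external procedures. The term may call all of them.

\begin{example}\label{ex:run}
Let $M$ be a closed type, and let $t$ be a further procedure of type
\begin{equation}\label{eq:t}
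t:\; C+\textstyle\sum_i M\otimes B_i\;\longrightarrow\; D+\sum_i M\otimes A_i .
\end{equation}
Name the summands on the left \texttt{start} and \texttt{ans\_i}, and those on the right \texttt{done} and \texttt{ask\_i}. The program $\Run$ is as follows, with one \texttt{ask\_i} branch for each $i$.
\begin{verbatim}
proc loop :: z -> y {
  case t(z) of
      done y      -> skip
    | ask_i (m,a) -> b = f_i(a); y = loop(ans_i (m,b))
};
y = loop(start x)
\end{verbatim}
In each round, $t$ either returns a result or chooses the next call. It keeps a quantum memory of type $M$ between rounds.
\end{example}

\section{W*-algebras}\label{sec:model}

Closed QPL types denote countable direct sums of matrix algebras. We describe this part of the model through preduals, that is, in the Schr\"odinger picture. All Hilbert spaces are finite-dimensional and have a fixed orthonormal basis.

\paragraph{Categorical structure.}
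An object of $\Q$ is a countable family $A=(H_a)_{a\in|A|}$ of non-zero Hilbert spaces. We put $d_a=\dim H_a$. A morphism $f:A\to B$ is a matrix of completely positive \emph{blocks} $f_{ba}:\mathcal B(H_a)\to\mathcal B(H_b)$ such that $\sum_b\tr f_{ba}(\rho)\le\tr\rho$ for all $\rho\ge0$. It is a \emph{channel} if equality holds. By a \emph{CP map} between objects we mean a non-negative multiple of a morphism.

Taking adjoints identifies $\Q$ with the full subcategory of the model of \cite{pprz} on the algebras $\bigoplus_a\mathcal B(H_a)$. Tensor products are taken blockwise, and coproducts are disjoint unions. A Hilbert space is regarded as an object with one block, so $I=\mathbb C$. The discarding map $\diamond_A:A\to I$ is the trace. We write $f\le g$ if $g-f$ is completely positive. Directed suprema are blockwise limits, and composition, tensor and copairing preserve them.

A closed type has one block for each \emph{shape}, meaning a value with its qubit pointers erased. The block is the Hilbert space of the qubits in that shape. For an inductive type this follows because its initial chain consists of inclusions of summands.

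\paragraph{Bending.}
Write $\Ad K$ for the map $\rho\mapsto K\rho K^*$. Let $\omega_b=\sum_j|j\rangle|j\rangle\in H_b\otimes H_b$ and $\Phi_b=\omega_b\omega_b^*$. The \emph{Choi operator} of a map $f$ with domain $H_b$ is $(\id\otimes f)(\Phi_b)$. For $f:S\otimes H_a\to S\otimes H_b$ define
\[ \hat f=(\id_S\otimes\Ad\omega_b^*)\circ(f\otimes\id):\;S\otimes H_a\otimes H_b\to S . \]
If $f$ is a morphism, then so is $\hat f/d_b$. We recover $f$ by
\begin{equation}\label{eq:snake}
f(\rho)=(\hat f\otimes\id)(\rho\otimes\Phi_b).
\end{equation}
For an operator $K:S\otimes H_a\to S\otimes H_b$ between Hilbert spaces, put $\hat K=(1\otimes\omega_b^*)(K\otimes1)$. The assignment $K\mapsto\hat K$ is a linear bijection, the bent form of $\Ad K$ is $\Ad\hat K$, and $K^*K=\tr_{H_b}\hat K^*\hat K$. We suppress reorderings of tensor factors.

\section{Denotational Semantics of Open Programs}\label{sec:den}

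In this section $A_i,B_i,C,D$ may be any objects of $\Q$. When we speak of programs, they are the denotations of closed types.

\subsection{Interpretation with a hidden state}

An \emph{environment} $(S,g)$ is an object $S$ together with morphisms $g_i:S\otimes A_i\to S\otimes B_i$ for $1\le i\le n$. A \emph{functional} $\alpha$ assigns to every environment a morphism
\[ \alpha_S(g):S\otimes C\to S\otimes D . \]
Nothing is assumed about the dependence on $g$. Functionals are ordered pointwise.

An open program $P$ denotes a functional $\sem P$, obtained by passing the state through the semantic clauses of \cite{pprz}. Those clauses build morphisms from constants $p$ by composition, tensoring with identities, copairing and least fixpoints. We now interpret a constant $p$ as $\id_S\otimes p$, and a call of $f_i$ as $g_i$. A defined procedure of type $A\to B$ is interpreted by a least fixpoint in $\Q(S\otimes A,S\otimes B)$. The component $\sem P_I$ is the original denotation of $P$.

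\subsection{Uniformity}

\begin{definition}
A \emph{homomorphism} $h:(S,g)\to(S',g')$ is a morphism $h:S\to S'$ with $(h\otimes\id)\circ g_i=g'_i\circ(h\otimes\id)$ for all $i$. A functional $\alpha$ is \emph{uniform} if every homomorphism satisfies
\[ (h\otimes\id)\circ\alpha_S(g)=\alpha_{S'}(g')\circ(h\otimes\id). \]
\end{definition}

\begin{proposition}\label{prop:abs}
Open programs denote uniform functionals. Directed suprema of uniform functionals are uniform.
\end{proposition}
\begin{proof}
Fix $h$. Relate $u:S\otimes A\to S\otimes B$ to $u':S'\otimes A\to S'\otimes B$ when $(h\otimes\id)u=u'(h\otimes\id)$. This relation contains $(g_i,g_i')$, every pair $(\id_S\otimes p,\id_{S'}\otimes p)$, and $(0,0)$. It is closed under composition, tensoring with identities, copairing and directed suprema. It is therefore closed under least fixpoints, and induction on the program finishes the proof.
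\qed\end{proof}

\subsection{Strategies and expansions}

A \emph{strategy} is an object $M$ of $\Q$ together with a morphism $t$ of type \eqref{eq:t}. It defines a functional $\Run(t)$: interpret the loop of Example~\ref{ex:run}, reading the call of $t$ as $\id_S\otimes t$. By the proof of Proposition~\ref{prop:abs}, $\Run(t)$ is uniform.

A \emph{query} is a pair $q=(i,a)$ with $a\in|A_i|$, and we put $H_q=H_a$. A \emph{move} is a pair $m=(q,b)$ with $b\in|B_i|$. Let $T_m=H_a\otimes H_b$, and let $g_m:S\otimes H_a\to S\otimes H_b$ be the corresponding part of $g_i$. For a finite word $w$ of moves, define $T_w$ and $\hat g_w:S\otimes T_w\to S$ by
\[ T_\varepsilon=I,\qquad T_{wm}=T_w\otimes T_m,\qquad \hat g_\varepsilon=\id,\qquad \hat g_{wm}=\hat g_m\circ(\hat g_w\otimes\id). \]
An \emph{expansion} of $\alpha$ is a family of CP maps $W_w:C\to T_w\otimes D$ such that, for all environments,
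\[ \alpha_S(g)=\sum_w\langle W_w,g\rangle,\qquad\text{where }\langle W_w,g\rangle=(\hat g_w\otimes\id_D)\circ(\id_S\otimes W_w). \]
This is a non-commutative power series in the procedures, with completely positive coefficients.

\begin{theorem}[Representation]\label{thm:rep}
For a functional $\alpha$, the following are equivalent: (1) $\alpha$ is uniform; (2) $\alpha$ has an expansion; (3) $\alpha=\Run(t)$ for some strategy $t$. The expansion is unique.
\end{theorem}
\begin{proof}
In Appendix~\ref{app:complete}.
\qed\end{proof}

\subsection{Full completeness}

\begin{theorem}[Full Completeness]\label{thm:complete}
Let $\alpha$ be a functional whose signature consists of closed QPL types. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is uniform.
\item $\alpha=\Run(t)$ for a morphism $t$ between closed QPL types, with memory type $M=\mathbf{List}(\qbit)$.
\item $\alpha$ is the supremum of an increasing sequence of denotations of open programs.
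\end{enumerate}
\end{theorem}
\begin{proof}
In Appendix~\ref{app:complete}.
\qed\end{proof}

So the only non-definable ingredient of a uniform functional is a constant of closed type. The theorem also answers the definability question for the semantics without state.

\begin{corollary}\label{cor:stateless}
A function $F:\prod_i\Q(A_i,B_i)\to\Q(C,D)$ is the supremum of a directed set of definable functions $\sem P_I$ if and only if $F=\alpha_I$ for a uniform functional $\alpha$.
\end{corollary}
\begin{proof}
In Appendix~\ref{app:complete}.
\qed\end{proof}

\begin{example}
Take two procedures, and let all types be $I$, so that $\Q(I,I)=[0,1]$. The Scott-continuous function $F(p,q)=p+q-pq$ tests whether at least one procedure terminates. It has no uniform extension, because an expansion would make it a power series with non-negative coefficients. The processes of the next section are multilinear and have positive coefficients, so they all pass this test. To tell them apart we need the state.
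\end{example}

\section{Causality and Quantum Control}\label{sec:control}

From now on $n\ge1$ and $A_l,B_l,C,D$ are Hilbert spaces. Procedure $l$ has a single move, also written $l$. Put $T=T_1\otimes\dots\otimes T_n$.

\paragraph{Processes.}
A CP map $W:C\to T\otimes D$ acts on CP maps $g_l:A_l\to B_l$ by
\[ \W(g_1,\dots,g_n)=(\hat g_1\otimes\dots\otimes\hat g_n\otimes\id_D)\circ W . \]
We call $\W$ a \emph{process} if it sends channels to a channel. The Choi operator of $W$ is its \emph{process matrix} \cite{ocb,wdab}, and it is determined by $\W$.

\paragraph{Classical and quantum control.}
A \emph{quantum position} is a subset of $\{1,\dots,n\}$. A \emph{classical position} is a word over $\{1,\dots,n\}$ without repetitions. In either case $xl$ denotes $x$ with a new element $l$ added, and $T_x=C\otimes\bigotimes_{l\in x}T_l$. Given positive operators $R_{x,l}$ on $T_x\otimes A_l$ for $l\notin x$, put
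\[ N_\varnothing=1_C,\qquad N_y=\sum_{xl=y}R_{x,l}\otimes1_{B_l}. \]
For positive operators $J_x$ on $T_x\otimes D$ with $|x|=n$, consider the equations
\begin{equation}\label{eq:qc}
\sum_{l\notin x}\tr_{A_l}R_{x,l}=N_x\quad(|x|<n),\qquad\quad \tr_DJ_x=N_x\quad(|x|=n).
\end{equation}
A process is a \emph{QC-QC} if \eqref{eq:qc} has a solution over quantum positions in which $J_{\{1,\dots,n\}}$ is its process matrix. It is a \emph{QC-CC} if \eqref{eq:qc} has a solution over classical positions in which $\sum_xJ_x$ is its process matrix. Wechs, Dourdent, Abbott and Branciard prove that these conditions describe the circuits with quantum and with classical control of causal order, respectively \cite[Proposition~7 and \S IV]{wdab}. We take them as definitions.

\paragraph{Shared memory.}
Let $S$ be a Hilbert space. A \emph{process with memory $S$} is a process $\W_S$ with arguments $S\otimes A_l\to S\otimes B_l$ and result $S\otimes C\to S\otimes D$. Nothing in this type says how the copies of $S$ are connected. Say that a CP map $S\otimes A\to S\otimes B$ \emph{preserves} a subspace $Y\subseteq S$ if it sends operators supported on $Y\otimes A$ to operators supported on $Y\otimes B$.

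\begin{definition}\label{def:carry}
A process $\W$ \emph{carries the memory $S$} if there is a process $\W_S$ with memory $S$ that has the following two properties.
\begin{description}
\item[Extension.] $\W_S(\id_S\otimes g_1,\dots,\id_S\otimes g_n)=\id_S\otimes\W(g_1,\dots,g_n)$.
\item[Locality.] If all the $g_l$ preserve a subspace $Y\subseteq S$, then so does $\W_S(g)$, and its restriction to $Y$ depends only on the restrictions of the $g_l$ to $Y$.
\end{description}
\end{definition}

The first property says that an unused memory has no effect. The second says that the memory stays among the states the arguments can reach, and that what they would do in other states is irrelevant.

\begin{theorem}[Quantum Control]\label{thm:qcqc}
For a process $\W$ with $n$ arguments, the following are equivalent.
\begin{enumerate}
\item $\W$ is a QC-QC.
\item There are processes $\W_S$ with memory $S$, one for each Hilbert space $S$, such that $\W_{\mathbb C}=\W$ and the family is uniform for all homomorphisms $\Ad h$ with $h$ an isometry.
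\item $\W$ carries a memory of dimension $2n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Appendix~\ref{app:control}.
\qed\end{proof}

QC-QCs produce only causal correlations \cite{wdab}. Hence no process that violates a causal inequality, such as those of \cite{ocb,bw}, can carry a memory of dimension $2n+1$. The quantum switch can. What it cannot do is commute with discarding that memory.

\begin{theorem}[Classical Control]\label{thm:qccc}
For a process $\W$, the following are equivalent.
\begin{enumerate}
\item $\W$ is a QC-CC.
\item There is a family as in Theorem~\ref{thm:qcqc}(2) which is also uniform for the homomorphisms of the form $\diamond_S:S\to I$.
\item On morphisms, $\W$ agrees with $\alpha_I$ for a uniform functional $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Appendix~\ref{app:control}.
\qed\end{proof}

\section{Conclusion and Related Work}

Selinger showed that all finite-dimensional quantum operations are definable \cite{qpl}. For higher-order quantum languages there are adequate and fully abstract models \cite{psv,cdv,ta}, and recent work treats languages with quantum control \cite{bpp,ht}. Full abstraction says when two programs are equal. Our question is which elements of the model are programs. We know of no earlier extensional criterion for this that covers non-linear functionals on quantum operations.

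The closest earlier results are classical. O'Hearn and Reynolds use linearity and parametricity in the state to describe low-order Algol types \cite{or}. Hofmann, Karbyshev and Seidl prove that pure second-order functionals are question--answer strategies \cite{hks}; see also \cite{bhk}. The idea of testing a functional on stateful arguments comes from this work, and the form of our condition is Plotkin's uniformity \cite{sp}. A quantum query cannot be both recorded and forwarded, so our proof uses post-selected teleportation and then removes its success probability by a scaling argument. Wilson, Chiribella and Kissinger derive linearity of supermaps from naturality in a spectator system \cite{wck}. That condition admits every process, whereas our state is shared between the calls.

The duality in Appendix~\ref{app:dual} adapts the duality between strategies and co-strategies of Gutoski and Watrous \cite{gw}, and the realisation step follows the theory of quantum combs \cite{cdp}. The same pattern of argument underlies Agler's realisation theorem and its non-commutative versions \cite{agler,bgm}, and the description of query algorithms by completely bounded forms \cite{abp}. That functions respecting intertwiners have power series is a basic fact of non-commutative function theory \cite{kvv}.

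Several principles have been proposed to select the physical processes. The purification postulate still admits violations of causal inequalities \cite{afnb}. Salzger and Vilasini obtain QC-QCs from assumptions about closed laboratories in a spacetime \cite{sv}. Theorem~\ref{thm:qcqc} needs no spacetime, and its hypothesis concerns a single process in one finite dimension. QC-CCs were recently shown to coincide with the (extensibly) causally separable processes \cite{wab,wp}, so Theorem~\ref{thm:qccc} characterises that class as well.

In summary, uniformity in a hidden state determines the open programs of QPL up to suprema, and its restriction to isometries determines quantum control of causal order. Two limits should be stated. We treat functionals of first-order procedures, and not the higher types of the quantum lambda calculus. Theorem~\ref{thm:qcqc} covers finite-dimensional processes that use each argument once. We leave open its analogue for unbounded recursion, and the least memory dimension that suffices.

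\appendix

\section{A Duality Lemma}\label{app:dual}

Both main theorems rest on one alternative. Either given operators can be produced by a circuit, or some stateful environment makes them produce a probability greater than one.

A \emph{board} is a finite directed acyclic graph with a root $r$ from which every node is reachable. Its edges are labelled by moves. Distinct edges with the same label have distinct sources and distinct targets. We write $xm$ for the target of the edge labelled $m$ that leaves $x$. Each node carries a Hilbert space $T_x$, and $T_{xm}=T_x\otimes T_m$. The boards we use are finite trees of words, and the two graphs of positions from \S\ref{sec:control}.

Let $P_x$ be a positive operator on $T_x$ for each node $x$. A \emph{solution} is a family of positive operators $R_{x,q}$ on $T_x\otimes H_q$, one for each query $q$ occurring on an edge out of $x$, such that for all $x$
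\begin{equation}\label{eq:sol}
P_x+\sum_q\tr_{H_q}R_{x,q}\le N_x,\qquad\text{where }N_r=1,\quad N_y=\sum_{x(q,b)=y}R_{x,q}\otimes1_{H_b}.
\end{equation}
By induction from the root, the traces of the $R_{x,q}$ are bounded in terms of the dimensions along the paths to $x$.

\begin{lemma}\label{lem:dual}
Suppose there is no solution. Then there are a Hilbert space $S$, operators $K_m:S\otimes H_q\to S\otimes H_b$ for all moves $m=(q,b)$, and operators $\Lambda_x:T_x\to S$ with pairwise orthogonal ranges, such that:
\begin{enumerate}
\item $\sum_bK_{(q,b)}^*K_{(q,b)}\le1$ for every query $q$;
\item $\hat K_m(\Lambda_x\otimes1)$ equals $\Lambda_{xm}$ if that edge exists, and $0$ otherwise;
\item $\tr\Lambda_r^*\Lambda_r=1$ and $\sum_x\tr(\Lambda_xP_x\Lambda_x^*)>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $N_r$ by $\gamma1$ and minimise $\gamma$ subject to \eqref{eq:sol}. This semidefinite program is strictly feasible: take the $R_{x,q}$ to be large multiples of the identity, working back from the leaves. The minimum is attained, because the feasible points with bounded $\gamma$ form a compact set. There is no solution for $\gamma=1$, so the minimum exceeds $1$. The Lagrangian, with multipliers $G_x\ge0$, is
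\[ \gamma(1-\tr G_r)+\sum_x\tr(G_xP_x)+\sum_{x,q}\tr\Big(R_{x,q}\big(G_x\otimes1-\sum_b\tr_{H_b}G_{x(q,b)}\big)\Big). \]
By Slater's theorem there are therefore $G_x\ge0$ with
\[ \tr G_r=1,\qquad \sum_b\tr_{H_b}G_{x(q,b)}\le G_x\otimes1_{H_q},\qquad\sum_x\tr(G_xP_x)>1 . \]
The middle inequality shows that $G_{xm}$ is supported in $\mathrm{supp}(G_x)\otimes T_m$.

Let $S=\bigoplus_xT_x$, with inclusions $\iota_x$. Write $G_x^{-1/2}$ for the inverse square root on the support. Define
\[ \Lambda_x=\iota_xG_x^{1/2},\qquad \hat K_m=\sum_{x\,:\,xm\text{ exists}}\Lambda_{xm}\big(G_x^{-1/2}\iota_x^*\otimes1_{T_m}\big). \]
Then (3) is immediate, and (2) follows from the statement about supports. The summands of $\hat K_m$ have orthogonal ranges, so
\[ K_m^*K_m=\tr_{H_b}\hat K_m^*\hat K_m=\sum_x(\iota_xG_x^{-1/2}\otimes1)\,(\tr_{H_b}G_{xm})\,(G_x^{-1/2}\iota_x^*\otimes1). \]
Summing over $b$ and using the middle inequality gives (1).
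\qed\end{proof}

\section{Proof of Theorems~\ref{thm:rep} and~\ref{thm:complete}}\label{app:complete}

\subsection{Proof Strategy}

We first evaluate a uniform functional on one universal environment, which stores every query and answers with half of an entangled pair. This yields the expansion (Lemma~\ref{lem:exp}). The expansion is trace non-increasing in every environment, so by duality its coefficients satisfy \eqref{eq:sol} (Lemma~\ref{lem:solution}). Any solution can be turned into a strategy (Lemma~\ref{lem:real}). Finally we approximate the strategy by programs.

\subsection{The Universal Environment}

For each $i$, choose reals $p_b>0$, for $b\in|B_i|$, with sum at most $1$. For a move $m=(q,b)$ put $\mu_m=p_b/d_b$. For any weights $\lambda_m$, write $\lambda^w$ for their product along the word $w$.

Let $U$ be the object $(T_w)_w$, indexed by all words. Define the environment $(U,u)$ by letting $u_m$ send the block $T_w\otimes H_q$ to the block $T_{wm}\otimes H_b$ via
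\[ \rho\mapsto\mu_m\,\rho\otimes\Phi_b . \]
The query and one half of $\Phi_b$ join the state, and the other half is the answer. The map $\hat u_w$ sends $T_\varepsilon\otimes T_w$ to the block $T_w$ by $\mu^w\id$. So if $\alpha$ has an expansion, then
\begin{equation}\label{eq:coeff}
\text{the part of $\alpha_U(u)$ from the block $\varepsilon$ to the block $w$ is }\mu^wW_w .
\end{equation}
In particular, expansions are unique.

\begin{lemma}\label{lem:exp}
Every uniform functional has an expansion.
\end{lemma}
\begin{proof}
Define $W_w$ by \eqref{eq:coeff}, and fix an environment $(S,g)$.

\emph{Spectators.} For every state $s:I\to S$, the map $s\otimes\id_U$ is a homomorphism from $(U,u)$ to $(S\otimes U,\id\otimes u)$. So $\alpha_{S\otimes U}(\id\otimes u)$ and $\id_S\otimes\alpha_U(u)$ agree on product states. These span every block, so the two maps are equal.

\emph{Logging.} Let $L$ be the object with a one-dimensional block for each word. Let $(L\otimes S,g^L)$ be the environment in which $g^L_m$ applies $g_m$ and appends $m$ to the word. Write $\alpha^w(g):S\otimes C\to S\otimes D$ for the part of $\alpha_{L\otimes S}(g^L)$ from the word $\varepsilon$ to the word $w$. Discarding $L$ is a homomorphism to $(S,g)$, so
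\begin{equation}\label{eq:sum}
\alpha_S(g)=\sum_w\alpha^w(g).
\end{equation}
For weights $\lambda_m\in(0,1]$, let $\lambda g$ be the environment with parts $\lambda_mg_m$. Multiplying the summand $w$ of $L\otimes S$ by $\lambda^w$ is a homomorphism from $g^L$ to $(\lambda g)^L$. Hence
\begin{equation}\label{eq:scale}
\alpha^w(\lambda g)=\lambda^w\alpha^w(g).
\end{equation}

\emph{Teleportation.} Put $\nu_m=1/d_b$ and $\lambda_m=\nu_m\mu_m$. Let $h:S\otimes U\to L\otimes S$ send $S\otimes T_w$ to the summand $w$ by $\nu^w\hat g_w$. This is a morphism, because each $\nu_m\hat g_m$ is. By \eqref{eq:snake}, on $S\otimes T_w\otimes H_q$ we have
\[ (h\otimes\id)(\id\otimes u_m)=\nu^w\nu_m\mu_m\;g_m\circ(\hat g_w\otimes\id)=(\lambda g)^L_m\,(h\otimes\id), \]
where both sides land in the summand $wm$. So $h$ is a homomorphism from $\id\otimes u$ to $(\lambda g)^L$, and it is the identity on the summand $\varepsilon$. Uniformity and the first step give
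\[ \alpha^w(\lambda g)=(\nu^w\hat g_w\otimes\id)(\id\otimes\mu^wW_w)=\lambda^w\langle W_w,g\rangle . \]
By \eqref{eq:scale}, $\alpha^w(g)=\langle W_w,g\rangle$. Now apply \eqref{eq:sum}.
\qed\end{proof}

\subsection{From Expansions to Strategies}

A \emph{history} is $x=cw$, where $c\in|C|$ and $w$ is a word. Put $T_x=H_c\otimes T_w$. For $d\in|D|$, let $J_{x,d}$ be the Choi operator of the block of $W_w$ from $c$ to $d$; it acts on $T_x\otimes H_d$. Put $P_x=\sum_d\tr_{H_d}J_{x,d}$. For each $c$ the histories form an infinite tree with root $c$, on which \eqref{eq:sol} still makes sense.

\begin{lemma}\label{lem:solution}
If $(W_w)$ is the expansion of a functional, then \eqref{eq:sol} has a solution on each of these trees.
\end{lemma}
\begin{proof}
First take a finite subtree containing the root $c$, and suppose it has no solution. Lemma~\ref{lem:dual} gives an environment $(S,g)$ with $g_m=\Ad K_m$, and a unit vector $s=(\Lambda_c\otimes1)\omega_c\in S\otimes H_c$. By part (2) of that lemma, the block $d$ of $\langle W_w,g\rangle(ss^*)$ is
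\[ (\Lambda_{cw}\otimes1)J_{cw,d}(\Lambda_{cw}\otimes1)^* \]
if $cw$ lies in the subtree, and is $0$ otherwise. So $\alpha_S(g)(ss^*)$ has trace $\sum_x\tr(\Lambda_xP_x\Lambda_x^*)>1$, a contradiction.

Now exhaust the tree by finite subtrees, and extend their solutions by zero. Each $R_{x,q}$ ranges over a fixed compact set, so a diagonal subsequence converges. The limit satisfies \eqref{eq:sol} with the sum restricted to any finite set of queries. Hence it satisfies \eqref{eq:sol}.
\qed\end{proof}

We need a standard fact about purifications.

\begin{lemma}\label{lem:steer}
Let $\psi\in H\otimes Z$ have reduced operator $N$ on $H$. Let $F_j$ be countably many positive operators on $H\otimes Y_j$ with $\sum_j\tr_{Y_j}F_j\le N$. Then there is a morphism $Z\to(Y_j)_j$ whose blocks satisfy $(\id\otimes t_j)(\psi\psi^*)=F_j$.
\end{lemma}
\begin{proof}
Write $\psi=(\Psi\otimes1)\omega_Z$, so that $\Psi\Psi^*=N$, and let $\Psi^+$ be the pseudoinverse. Let $t_j$ have Choi operator $(\Psi^+\otimes1)F_j(\Psi^+\otimes1)^*$. The partial traces of these operators sum to at most $\Psi^+N\Psi^{+*}\le1$, so the $t_j$ form a morphism. The required equation holds because $\Psi\Psi^+$ projects onto $\mathrm{supp}(N)$, and $F_j$ is supported in $\mathrm{supp}(N)\otimes Y_j$.
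\qed\end{proof}

\begin{lemma}\label{lem:real}
Let $J_{x,d}$ be positive operators for which \eqref{eq:sol} has a solution on every tree of histories. Then there is a strategy $t$ such that the expansion of $\Run(t)$ has Choi operators $J_{x,d}$.
\end{lemma}
\begin{proof}
Choose purifications $\varphi_{x,q}\in T_x\otimes H_q\otimes M_{x,q}$ of the $R_{x,q}$, and let $M=(M_{x,q})_{x,q}$. To each history attach a block $Z_x$ of the domain of $t$ and a vector $\psi_x\in T_x\otimes Z_x$:
\[ Z_c=H_c,\quad\psi_c=\omega_c,\qquad Z_{x(q,b)}=M_{x,q}\otimes H_b,\quad\psi_{x(q,b)}=\varphi_{x,q}\otimes\omega_b . \]
The reduced operator of $\psi_x$ on $T_x$ is $N_x$. By \eqref{eq:sol} and Lemma~\ref{lem:steer}, we can define $t$ on $Z_x$ so that $\id\otimes t$ sends $\psi_x\psi_x^*$ to $J_{x,d}$ in the block $H_d$, and to $\varphi_{x,q}\varphi_{x,q}^*$ in the block $M_{x,q}\otimes H_q$. Let $t$ be zero on all other blocks.

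Run $t$ in the environment $(U,u)$, starting from the block $\varepsilon$ and one half of $\Phi_c$. By induction on $w$, the loop is entered with $U$ in the block $w$ in the joint state $\mu^w\psi_{cw}\psi_{cw}^*$. So it returns $\mu^wJ_{cw,d}$ in the blocks $w$ and $d$. The functional $\Run(t)$ is uniform, so it has an expansion, and \eqref{eq:coeff} identifies that expansion.
\qed\end{proof}

\subsection{The Proofs}

\emph{Proof of Theorem~\ref{thm:rep}.}
Lemma~\ref{lem:exp} gives (1)$\Rightarrow$(2). Lemmas~\ref{lem:solution} and~\ref{lem:real} give (2)$\Rightarrow$(3), since $\alpha$ and $\Run(t)$ then have the same expansion. We noted (3)$\Rightarrow$(1) in \S\ref{sec:den}, and uniqueness is \eqref{eq:coeff}.
\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:complete}.}
(1)$\Rightarrow$(2). Take a strategy from Theorem~\ref{thm:rep}. Embed the countably many blocks of its memory isometrically into blocks of $\mathbf{List}(\qbit)$ of distinct lengths. Compression is a left inverse of this embedding. Composing $t$ with the two maps leaves $\Run(t)$ unchanged.

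(2)$\Rightarrow$(3). Enumerate the input and output blocks of $t$, and let $t_k$ keep only the first $k$ of each. Then $t_k$ increases to $t$, so $\Run(t_k)$ increases to $\Run(t)$. It remains to define $t_k$ by a closed procedure, which we do as in \cite{qpl}. A finite case analysis finds the shape of the input, and diverges if it is not among the first $k$. On each remaining shape, $t_k$ is an instrument on finitely many qubits, with finitely many outcomes and possibly a failure outcome. Implement it by adding qubits, applying one unitary, measuring the outcome and discarding the ancillas. Then assemble the output value of the indicated shape, or diverge on failure.

(3)$\Rightarrow$(1) is Proposition~\ref{prop:abs}.
\qed

\medskip\noindent
\emph{Proof of Corollary~\ref{cor:stateless}.}
If $F=\alpha_I$, apply Theorem~\ref{thm:complete}. Conversely, let $F$ be the supremum of a directed family $\alpha^\kappa_I$, where each $\alpha^\kappa$ is the denotation of a program. For each $\kappa$ take the operators $J^\kappa_{x,d}$ and a solution $R^\kappa_{x,q}$. Each of these ranges over a compact set independent of $\kappa$, so a subnet converges coordinatewise. The limit satisfies \eqref{eq:sol}, as in Lemma~\ref{lem:solution}. By Lemma~\ref{lem:real} it gives a uniform functional $\alpha$.

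Suppose $g=\theta g'$, where $0<\theta<1$ and $g'$ is a stateless environment with only finitely many non-zero parts $g'_m$. In the expansion of any uniform functional at $g$, the words of length at least $\ell$ contribute trace at most $\theta^\ell$ on each input state. Only finitely many shorter words contribute at all. So $\alpha^\kappa_I(g)$ converges blockwise to $\alpha_I(g)$ along the subnet, and $F(g)=\alpha_I(g)$. Every stateless environment is the supremum of an increasing sequence of such $g$. Both $F$ and $\alpha_I$ are Scott-continuous, so they are equal.
\qed

\section{Proof of Theorems~\ref{thm:qcqc} and~\ref{thm:qccc}}\label{app:control}

\subsection{Proof Strategy}

Locality forces the memory to pass through the arguments in a superposition of orders (Lemmas~\ref{lem:path} and~\ref{lem:order}). The resulting formula makes sense, and is normalised, for memories of every dimension. We can therefore apply it to the environment supplied by Lemma~\ref{lem:dual}, which yields \eqref{eq:qc} (Lemma~\ref{lem:eqs}). The converse is a circuit construction (Lemma~\ref{lem:circuit}).

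Write a process as $W=\tr_E\circ\Ad v$ for an operator $v:C\to T\otimes D\otimes E$. Its \emph{Kraus form} is the $n$-linear map $w(K_1,\dots,K_n)=(\hat K_1\otimes\dots\otimes\hat K_n\otimes1)v$. If $g_l=\sum_j\Ad K_{lj}$, then
\begin{equation}\label{eq:kraus}
\W(g)=\sum_{j_1,\dots,j_n}\tr_E\circ\Ad w(K_{1j_1},\dots,K_{nj_n}).
\end{equation}

An \emph{order} is a classical position $\sigma=\sigma_1\dots\sigma_n$ of length $n$. For operators $K_l:S\otimes A_l\to S\otimes B_l$, let $\hat K_\sigma:S\otimes T\to S$ apply $\hat K_{\sigma_1},\dots,\hat K_{\sigma_n}$ in that order. Given operators $v_\sigma:C\to T\otimes D\otimes E$, define for every Hilbert space $S$
\begin{equation}\label{eq:order}
w^v_S(K_1,\dots,K_n)=\sum_\sigma(\hat K_\sigma\otimes1)(1_S\otimes v_\sigma).
\end{equation}
Let $\W^v_S$ be the multilinear map with this Kraus form, as in \eqref{eq:kraus}. It need not send channels to channels.

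\subsection{The Memory Follows an Order}

\begin{lemma}\label{lem:path}
Let $\dim S\ge n+2$, and let $\phi:\End(S)^n\to\End(S)$ be $n$-linear. Suppose that for every subspace $Y$ invariant under $X_1,\dots,X_n$:
\begin{enumerate}
\item[(a)] $\phi(X)Y\subseteq Y$;
\item[(b)] $\phi(X)Y=0$ if $X_lY=0$ for some $l$.
\end{enumerate}
Then $\phi(X)=\sum_\sigma c_\sigma X_{\sigma_n}\cdots X_{\sigma_1}$ for some scalars $c_\sigma$.
\end{lemma}
\begin{proof}
For vectors $y_0,\dots,y_n$ and covectors $\xi_0,\dots,\xi_n$, put $X_l=y_l\xi_l$ for $l\ge1$, and define the multilinear form
\[ F(y;\xi)=\xi_0\big(\phi(X_1,\dots,X_n)\,y_0\big). \]
The span of the $y_j$ is invariant under the $X_l$. By (a) and (b), $F$ vanishes whenever some $\xi_i$ annihilates all the $y_j$. So for linearly independent $y$ there are unique scalars $c_\pi(y)$ with
\[ F(y;\xi)=\sum_\pi c_\pi(y)\prod_{i=0}^n\xi_i(y_{\pi(i)}), \]
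where $\pi$ ranges over all functions from $\{0,\dots,n\}$ to itself.

We obtain $c_\pi(y)$ by substituting covectors dual to the $y_j$, and locally these can be chosen to depend regularly on $y$. So $c_\pi$ is a regular function on the set of independent tuples. The complement of that set has codimension $\dim S-n\ge2$, so $c_\pi$ extends to a polynomial. It is homogeneous of degree $1-|\pi^{-1}(j)|$ in $y_j$. Hence $c_\pi=0$ unless $\pi$ is a permutation, and then $c_\pi$ is constant. By continuity the formula holds for all $y$.

Let $\pi$ be a permutation whose cycle $O$ through $0$ misses some index. Take independent $y_j$, and covectors with $\xi_i(y_j)=\delta_{j,\pi(i)}$, so that $F(y;\xi)=c_\pi$. The span of $\{y_j:j\in O\}$ contains $y_0$. It is preserved by $X_l$ for $l\in O\setminus\{0\}$, and annihilated by $X_l$ for $l\notin O$. So $c_\pi=0$ by (b).

If $\pi$ is a single cycle, its term is $c_\pi\,\xi_0(X_{\pi(0)}X_{\pi^2(0)}\cdots X_{\pi^n(0)}y_0)$. This proves the claim for operators of rank one, and these span $\End(S)$.
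\qed\end{proof}

\begin{lemma}\label{lem:order}
Let $\dim S\ge2n+1$, and let $\W_S$ be a process with memory $S$ that satisfies Locality. Then $\W_S=\W^v_S$ for some family $(v_\sigma)$, and $\W^v_{S'}$ is a process for every Hilbert space $S'$.
\end{lemma}
\begin{proof}
Let $w_S$ be a Kraus form of $\W_S$, with ancilla $E$. For basis vectors $a_l,b_l,c,d,e$ of $A_l,B_l,C,D,E$, consider the matrix entry
\[ \phi(X)=(1_S\otimes\langle d,e|)\;w_S\big(X_1\otimes|b_1\rangle\langle a_1|,\dots,X_n\otimes|b_n\rangle\langle a_n|\big)\;(1_S\otimes|c\rangle). \]
Let $Y$ be invariant under the $X_l$, and apply Locality to $g_l=\Ad(X_l\otimes|b_l\rangle\langle a_l|)$. The result preserves $Y$, which by \eqref{eq:kraus} gives (a). If $X_lY=0$, then $g_l$ agrees on $Y$ with the zero map. So the result vanishes on $Y$, which gives (b). Lemma~\ref{lem:path} applies to every entry. Its coefficients are the matrix entries of operators $v_\sigma$ with $w_S=w^v_S$.

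It remains to prove $\tr\W^v_{S'}(g)(\rho)=\tr\rho$ for all channels $g_l$. The left side is linear in $\rho$ and in each $g_l$. So we may take $\rho$ to be a pure product state with memory vector $y$. We may also take each $g_l$ of the form
\[ z\mapsto\tr(Gz)\,p+\tr((1-G)z)\,p',\qquad 0\le G\le1, \]
where $p,p'$ are pure product states of $S'\otimes B_l$. Indeed, the affine hull of these channels contains all channels. The difference of two channels is a Hermiticity-preserving map with traceless values, and such maps are spanned by the maps $z\mapsto\tr(Gz)(p-p')$.

Let $Y\subseteq S'$ be spanned by $y$ and the memory vectors of the $2n$ prepared states. Then $\dim Y\le2n+1$, and all Kraus operators of the $g_l$ preserve $Y$. Identify $Y$ with a subspace of $S$. Restrict the Kraus operators to $Y$, extend them by zero on its orthogonal complement in $S$, and complete them to channels by adding Kraus operators that vanish on $Y$. On inputs in $Y\otimes C$, formula \eqref{eq:order} depends only on the restrictions to $Y$. So the trace equals the corresponding trace for $\W_S$, which is $1$.
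\qed\end{proof}

\subsection{Deriving and Solving the Equations}

Both kinds of positions form boards, with root $\varnothing$. Given operators $J_x$ for $|x|=n$, we put $P_x=\tr_DJ_x$ when $|x|=n$, and $P_x=0$ otherwise.

\begin{lemma}\label{lem:tight}
If $\sum_xJ_x$ is a process matrix, then every solution of \eqref{eq:sol} satisfies \eqref{eq:qc}.
\end{lemma}
\begin{proof}
Put $\delta_x=\prod_{l\in x}\dim B_l$ and $\tau_j=\sum_{|x|=j}\tr N_x/\delta_x$. Then $\tau_0=\dim C$ and $\tau_{j+1}=\sum_{|x|=j}\sum_{l\notin x}\tr R_{x,l}/\delta_x$. Taking traces in \eqref{eq:sol} gives
\[ \dim C=\tau_0\ge\tau_1\ge\dots\ge\tau_n\ge\sum_{|x|=n}\tr J_x/\delta_x . \]
The last sum is $\dim C$, because the process sends the completely depolarising channels to a channel. So in each inequality of \eqref{eq:sol} the two sides differ by a positive operator of trace zero.
\qed\end{proof}

\begin{lemma}\label{lem:eqs}
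Suppose $\W^v_S$ is a process for every $S$. Then $\W^v_{\mathbb C}$ is a QC-QC. If moreover $\sum_\sigma\tr_E\circ\Ad v_\sigma$ defines a process, then that process is a QC-CC.
\end{lemma}
\begin{proof}
Use quantum positions for the first claim, and classical positions for the second. For $|x|=n$, let $v_x$ be the sum of the $v_\sigma$ over the orders leading to $x$. Thus $v_x=\sum_\sigma v_\sigma$ in the first case, and $v_x$ is a single $v_\sigma$ in the second. Let $J_x$ be the Choi operator of $\tr_E\circ\Ad v_x$. By Lemma~\ref{lem:tight}, it suffices to find a solution of \eqref{eq:sol}.

Suppose there is none. Take $S$, $K_l$ and $\Lambda_x$ from Lemma~\ref{lem:dual}, and let $s=(\Lambda_\varnothing\otimes1)\omega_C$, a unit vector. Every order $\sigma$ leading to $x$ satisfies $\hat K_\sigma(\Lambda_\varnothing\otimes1)=\Lambda_x$. Therefore
\[ w^v_S(K)\,s=\sum_{|x|=n}(\Lambda_x\otimes1)(1\otimes v_x)\,\omega_C . \]
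The summands are orthogonal, so the squared norm is $\sum_x\tr(\Lambda_xP_x\Lambda_x^*)>1$. But each $K_l$ is a contraction, so it is one Kraus operator of a channel. By \eqref{eq:kraus}, the squared norm is then one of several non-negative terms whose sum is $1$. This is a contradiction.
\qed\end{proof}

The next construction is the circuit of \cite{wdab}, with the memory passed along.

\begin{lemma}\label{lem:circuit}
If $\W$ is a QC-QC, then there is a family $(v_\sigma)$ such that $\W^v_{\mathbb C}=\W$, every $\W^v_S$ is a process, and the $\W^v_S$ are uniform for all homomorphisms $\Ad h$. If $\W$ is a QC-CC, they can be chosen uniform for all homomorphisms.
\end{lemma}
\begin{proof}
Take a solution of \eqref{eq:qc} over the appropriate positions. Choose purifications $\varphi_{x,l}\in T_x\otimes A_l\otimes Z_{x,l}$ of $R_{x,l}$, and $\chi_x\in T_x\otimes D\otimes E_x$ of $J_x$. Define spaces and vectors by
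\[ \mathrm{In}_\varnothing=C,\quad\psi_\varnothing=\omega_C,\qquad \mathrm{In}_y=\bigoplus_{xl=y}B_l\otimes Z_{x,l},\quad\psi_y=\bigoplus_{xl=y}\varphi_{x,l}\otimes\omega_{B_l}. \]
Then $\psi_x\in T_x\otimes\mathrm{In}_x$ has reduced operator $N_x$ on $T_x$. By \eqref{eq:qc}, so does $\bigoplus_{l\notin x}\varphi_{x,l}$ when $|x|<n$, and so does $\chi_x$ when $|x|=n$. Enlarge the purifying spaces level by level if necessary. Uniqueness of purifications then gives isometries
\[ V_x:\mathrm{In}_x\to\bigoplus_{l\notin x}A_l\otimes Z_{x,l}\quad(|x|<n),\qquad V_x:\mathrm{In}_x\to D\otimes E_x\quad(|x|=n), \]
such that $1\otimes V_x$ sends $\psi_x$ to that vector.

Consider the following circuit on the memory $S$, starting at the position $\varnothing$. At a position $x$, apply $1_S\otimes V_x$. If $|x|<n$, then apply $K_l$ on the summand $l$, and pass to the summand $(x,l)$ of $\mathrm{In}_{xl}$. Expanding over paths writes this circuit in the form \eqref{eq:order}, with $E=\bigoplus_xE_x$. By induction on positions, $\sum_\sigma(1\otimes v_\sigma)\omega_C=\bigoplus_x\chi_x$. So $\W^v_{\mathbb C}=\W$.

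Now let each $K_l$ be a Stinespring isometry $S\otimes A_l\to S\otimes B_l\otimes F_l$ of a channel. After $j$ calls the circuit is in the space
\[ \bigoplus_{|x|=j}S\otimes\mathrm{In}_x\otimes\bigotimes_{l\in x}F_l . \]
Distinct pairs $(x,l)$ go to orthogonal summands, so each round is an isometry. Hence $\W^v_S$ sends channels to a channel.

Let $\Ad h$ be a homomorphism from $g$ to $g'$, with Kraus operators $K_{lj}$ and $K'_{lj}$. Then $((h\otimes1)K_{lj})_j$ and $(K'_{lj}(h\otimes1))_j$ are Kraus families of the same map. After padding with zeros and a unitary change of the family $K'_l$, they are equal. By \eqref{eq:order}, $h\otimes1$ then intertwines the Kraus forms, which proves uniformity.

For classical positions the $v_\sigma$ land in orthogonal summands of $E$. So $\W^v_S(g)=\sum_\sigma\langle\tr_E\circ\Ad v_\sigma,g\rangle$. Each term is uniform, because every homomorphism $h$ satisfies $h\circ\hat g_\sigma=\hat g'_\sigma\circ(h\otimes\id)$.
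\qed\end{proof}

\subsection{The Proofs}

\emph{Proof of Theorem~\ref{thm:qcqc}.}
(1)$\Rightarrow$(2) is Lemma~\ref{lem:circuit}.

(2)$\Rightarrow$(3). We show that every $\W_S$ satisfies Definition~\ref{def:carry}. If the $g_l$ preserve $Y$, then the inclusion of $Y$ gives a homomorphism from their restrictions to $g$. This proves Locality. Each unit vector of $S$ gives a homomorphism from $(\mathbb C,g)$ to $(S,\id\otimes g)$. This proves Extension on product states, and hence everywhere.

(3)$\Rightarrow$(1). By Lemma~\ref{lem:order}, $\W_S=\W^v_S$, and every $\W^v_{S'}$ is a process. Formula \eqref{eq:order} gives $\W^v_S(\id\otimes g)=\id\otimes\W^v_{\mathbb C}(g)$. So $\W^v_{\mathbb C}=\W$ by Extension, and Lemma~\ref{lem:eqs} applies.
\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:qccc}.}
(1)$\Rightarrow$(2) is Lemma~\ref{lem:circuit}.

(2)$\Rightarrow$(1). Let $S$ have as a basis all words over $\{1,\dots,n\}$ of length at most $n+1$, so that $\dim S\ge2n+1$. Let $\gamma_l$ be a permutation of this basis that appends $l$ to every word of length less than $n$. The process $\W_S$ satisfies Locality, so $\W_S=\W^v_S$ as in Lemma~\ref{lem:order}. For any $g$, the map $\diamond_S$ is a homomorphism from $(\Ad\gamma_l\otimes g_l)_l$ to $g$. Start the memory in the empty word. The order $\sigma$ leaves it in the basis vector $\sigma$, so discarding the memory removes all cross terms between different orders. Uniformity therefore gives $W=\sum_\sigma\tr_E\circ\Ad v_\sigma$, and Lemma~\ref{lem:eqs} applies.

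(1)$\Rightarrow$(3). Extend a solution of \eqref{eq:qc} by zero to all words, and apply Lemma~\ref{lem:real}.

(3)$\Rightarrow$(1). Let $(W_w)$ be the expansion of $\alpha$, and let the $g_l$ be completely depolarising. The series $\alpha_I(\lambda g)=\sum_w\lambda^w\langle W_w,g\rangle$ is linear in each $\lambda_l$. Its terms are completely positive, so $\langle W_w,g\rangle=0$ unless $w$ is an order. Since $\hat g_w$ is a positive multiple of the trace, $W_w=0$ for all other $w$. Hence $W=\sum_\sigma W_\sigma$. Lemma~\ref{lem:solution} gives a solution of \eqref{eq:sol}, which we restrict to classical positions. Lemma~\ref{lem:tight} finishes the proof.
\qed

\end{document}
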